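\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{setup}[thm]{Set-up}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sD}{{\mathcal D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\rk}{rk}

\title[Inertia groups of arbitrary smooth rational curves]{Complex dynamics of inertia groups of arbitrary smooth rational curves on K3 surfaces}
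\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgachev asked for smooth rational curves on projective K3 surfaces which are fixed pointwise by an automorphism of positive entropy. We show that, apart from finitely many N\'eron--Severi lattices, every smooth rational curve has this property if the Picard number is at least $18$. If the Picard number is at least $4$, then, again apart from finitely many lattices, every smooth rational curve acquires the property after a deformation which keeps the N\'eron--Severi lattice.
\end{abstract}

\maketitle

\section{Introduction}

The base field is $\C$. The main results are Theorems \ref{thmA} and \ref{thmB}, complemented by Theorems \ref{thmK} and \ref{thmC}.

Let $S$ be a projective K3 surface and $C\subset S$ a smooth rational curve. The {\it decomposition group} and the {\it inertia group} of $C$ are
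$$\Dec(C):=\{f\in\Aut(S)\mid f(C)=C\},\qquad \Ine(C):=\{f\in\Dec(C)\mid f|_C=id_C\}.$$
The topological entropy of $f\in\Aut(S)$ equals the logarithm of its spectral radius on $\NS(S)$. We study the following question of Dolgachev, recorded in \cite{Og17}.

\begin{question}\label{ques}
For which pairs $(S,C)$ does $\Ine(C)$ contain an element of positive entropy?
\end{question}

Oguiso \cite{Og17} found such a curve on each Kummer surface $\Km(E\times F)$ of a product of elliptic curves, and on the singular K3 surface of discriminant $3$. Oguiso and Yu \cite{OY19} found one on each singular K3 surface, and on each $2$-elementary K3 surface with $\rho+a=22$ and $\rho\ge 12$. In these works the curve is chosen inside an explicit configuration. The K3 surfaces whose full automorphism group has zero entropy are classified in \cite{Yu22} and \cite{BM22}.

Here we let both $S$ and $C$ be arbitrary. Write $\rho(S)$ for the Picard number and $d(S):=|\det\NS(S)|$. We call a subgroup of $\Aut(S)$ {\it large} if it contains a free group $\Z*\Z$ all of whose non-trivial elements have positive entropy.

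\begin{theorem}\label{thmA}
Let $S$ be a projective K3 surface with $d(S)>2^{\rho(S)+8}$ and let $C\subset S$ be any smooth rational curve. Then $\Ine(C)$ is large in each of the following cases:
\begin{enumerate}
\item $\rho(S)\ge 18$;
\item $\rho(S)\ge 13$ and $C$ has odd intersection number with some divisor;
\item $\rho(S)\ge 5$ and $C\cdot R=1$ for some smooth rational curve $R$.
\end{enumerate}
\end{theorem}

The inequality excludes only finitely many lattices. The parity condition in (2) holds for all curves if $d(S)$ is odd, and also if $S$ is a Kummer surface. For Kummer surfaces we obtain the following, where ``some curve'' in \cite[Theorem 1.2]{Og17} becomes ``every curve''.

\begin{theorem}\label{thmK}
Let $S=\Km(A)$ for an abelian surface $A$. Assume either that $A=E\times F$ with $E$ and $F$ not isogenous, or that $d(S)>2^{\rho(S)+8}$. Then $\Ine(C)$ is large for every smooth rational curve $C\subset S$.
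\end{theorem}

For smaller Picard numbers the answer can depend on the moduli. The deformations $S_b$ of $S$ on which $\NS(S)$ stays algebraic are parametrized by an irreducible variety $B$ of dimension $20-\rho(S)$ (see Section \ref{sectB}). We call $b\in B$ {\it Picard general} if $\NS(S_b)=\NS(S)$. For such $b$, the class of $C$ is represented by a smooth rational curve $C_b\subset S_b$.

\begin{theorem}\label{thmB}
There is an absolute constant $d_0$ with the following property. Let $S$ be a projective K3 surface with $\rho(S)\ge4$ and $d(S)>d_0$, and let $C\subset S$ be any smooth rational curve. Then the Picard general points $b$ for which $\Ine(C_b)$ is large are Zariski dense in $B$.
\end{theorem}

Thus, with finitely many exceptions, {\it a N\'eron--Severi lattice of rank at least $4$ occurs in Question \ref{ques} if and only if it contains a vector of square $-2$.} The last theorem shows that the deformation cannot be omitted, and it reaches the smallest possible Picard number.

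\begin{theorem}\label{thmC}
For each $\rho\in\{3,4,5\}$ there are pairs $(S,C)$, with $\rho(S)=\rho$ and $d(S)$ arbitrarily large, such that:
\begin{enumerate}
\item for very general $b\in B$, the group $\Ine(C_b)$ has no element of positive entropy;
\item the Picard general points $b$ for which it has such an element are Zariski dense in $B$.
\end{enumerate}
The Picard numbers which occur in Question \ref{ques} are exactly $3,4,\dots,20$.
\end{theorem}

Some exceptional lattices are unavoidable, even for $\rho(S)=20$ (Remark \ref{remX}). We do not list the exceptions, and we do not know whether $18$ is optimal in Theorem \ref{thmA} (1). Our results do not decide Coble's question on the inertia group of the boundary curve of a generic Coble surface, for which see \cite{AD20}, \cite{OY19} and \cite{Pi26}.

The proofs use no explicit elliptic fibration. We start from the observation of \cite[Corollary 3.5]{OY19} that it suffices to find a large subgroup of $\Dec(C)$ whose action on $C$ is solvable. Large subgroups come from faces of the nef cone (Proposition \ref{propF}); this step adapts Nikulin's method of narrow parts \cite{Ni97}. Solvability comes from a second curve meeting $C$ once, or from a commuting symplectic involution. In Theorem \ref{thmB} neither need exist on $S$. We produce one of them on a specialization of $S$ and compare traces along $B$. The passage from a non-constant trace to elements of finite order is familiar from Kleinian groups (cf.\ \cite{Su85}).

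\section{Notation and basic facts on lattices and K3 surfaces}

Lattices are even and non-degenerate, and root lattices are negative definite. For a lattice $L$ we set $d(L):=|\det L|$ and $L_p:=L\otimes\Z_p$, and we denote by $\ell(L)$ the minimal number of generators of $L^*/L$. Then $L_p$ has a unimodular orthogonal summand of rank at least $\rk L-\ell(L)$. A unimodular $\Z_p$-lattice of rank at least $3$ splits off the hyperbolic plane $U$, so it represents every element of $2\Z_p$ primitively. A {\it root} is a vector of square $-2$, and $W(L)$ is the group generated by the reflections in the roots. We use two classical theorems.

\begin{theorem}[{\cite[Corollaries 1.13.3, 1.13.5]{Ni80}}]\label{thmN}
An indefinite lattice $L$ with $\rk L\ge\ell(L)+3$ is unique in its genus. If moreover $\rk L\ge \ell(L)+9$ and the negative index of $L$ is at least $8$, then $E_8$ is an orthogonal summand of $L$.
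\end{theorem}

\begin{theorem}[Strong approximation, {\cite[Chapter 9, Theorem 1.5]{Ca78}}]\label{thmSA}
Let $L$ be an indefinite lattice of rank at least $4$ and let $a\in\Q^\times$. For each prime $p$, let $\Omega_p\subset L\otimes\Q_p$ be an open set containing a vector of square $a$, with $\Omega_p=L_p$ for almost all $p$. Then some $v\in L_\Q$ with $v^2=a$ lies in every $\Omega_p$.
\end{theorem}

For a hyperbolic lattice $L$, i.e., one of signature $(1,\rk L-1)$, we fix a positive cone and denote its stabilizer by ${\rm O}^+(L)$. A subgroup of ${\rm O}^+(L)$ is {\it large} if it contains a group $\Z*\Z$ whose non-trivial elements have spectral radius $>1$. By Schottky's construction, this means that it is non-elementary as a discrete group of hyperbolic isometries.

Let $\Lambda=U^{3}\oplus E_8^{2}$ be the K3 lattice. Its roots form one orbit under ${\rm O}(\Lambda)$. For a pair $(S,C)$ we identify $H^2(S,\Z)$ with $\Lambda$ and write throughout
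$$N:=\NS(S),\qquad T:=N^\perp,\qquad M:=C^\perp\cap N,\qquad \rho:=\rho(S).$$
Note that $\ell(N)=\ell(T)\le\min(\rho,22-\rho)$. We refer to \cite{Hu16} for the following facts. The ample cone is a Weyl chamber of $W(N)$, and its simple roots are the smooth rational curves. If $x$ is nef and $x^2>0$, then the smooth rational curves orthogonal to $x$ form a basis of the finite system of roots of $N$ orthogonal to $x$. By the Torelli theorem, an isometry of $\Lambda$ which is trivial on $T$ and preserves the ample cone comes from a unique automorphism of $S$, with which we identify it.

\section{Complex dynamics arising from faces of the nef cone}

The main results of this section are Propositions \ref{propF} and \ref{propI}.

\begin{setup}\label{setK}
$L$ is a hyperbolic lattice and $K\subset L$ is a primitive negative definite sublattice, possibly zero. We set $k:=\rk L-\rk K$ and denote by $\sH_K$ the hyperbolic space of the vectors of square $1$ in the positive cone of $K^\perp_\R$.
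\end{setup}

A {\it wall} is a non-empty set $r^\perp\cap\sH_K$, where $r\in L\setminus K$ is a root. The projection $\bar r$ of such a root to $K^\perp_\R$ satisfies $-2\le\bar r^2<0$. The walls are locally finite. They cut $\sH_K$ into closed convex polyhedra, which we call {\it $K$-chambers}. Let $\Gamma_K$ be the group of elements of ${\rm O}^+(L)$ acting trivially on $K$ and on $L^*/L$. It has finite index in ${\rm O}(K^\perp)$, so it is large if $k\ge3$. We denote by $\Gamma_P\subset\Gamma_K$ the stabilizer of a $K$-chamber $P$.

Every root outside $K$ has constant sign on the interior of $P$. Hence the Weyl chambers of $L$ whose closure contains $P$ correspond to the bases of the root system of $K$, and $\Gamma_P$ preserves each of them.

If $P$ has no facet, then $\Gamma_P=\Gamma_K$. A facet $P'\subset r^\perp$ of $P$ is a $K'$-chamber, where $K'$ is the primitive closure of $K+\Z r$. As $\bar r^2\ge-2$ and $\Gamma_{P'}$ fixes $r$, we have
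\begin{equation}\label{eqfacet}
d(K')\le 2d(K),\qquad \Gamma_{P'}\subset\Gamma_P .
\end{equation}

The next proposition is a version of \cite[Lemma 1]{Ni97} for $K$-chambers. The choice of a farthest side and the division into two cases follow Nikulin's proof.

\begin{proposition}\label{propF}
In Set-up \ref{setK}, assume that $k\ge3$ and $d(L)>2^{k+8}d(K)$. Then $\Gamma_P$ is large for every $K$-chamber $P$.
\end{proposition}

\begin{proof}
By \eqref{eqfacet} and induction we may assume that $k=3$, so that $P$ is a polygon. Let $\Gamma\subset\Gamma_K$ be a torsion free, orientation preserving subgroup of finite index, and set $G:=\Gamma\cap\Gamma_P$.

The vectors $\bar r$ defining walls lie in the dual lattice of $K^\perp$ and have bounded non-zero squares, so they form finitely many $\Gamma$-orbits. Each wall is rational. Hence its image in the finite area surface $\sH_K/\Gamma$ is a closed geodesic or a geodesic with both ends in cusps. The interior of $P/G$ is one of the pieces cut out by these finitely many geodesics. Therefore:
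\begin{enumerate}
\item[(a)] $P$ has finitely many sides modulo $G$. A side which is not the axis of an element of $G$ has at each end a vertex, possibly ideal, which it shares with another side.
\item[(b)] If $G$ has no parabolic element, then $P/G$ is the union of a compact set and finitely many spikes ending at ideal vertices.
\end{enumerate}
We represent each side by its normal vector $\delta$, with $\delta^2=-1$ and $\delta\cdot x\ge0$ for $x\in P$.

Suppose that $G$ is not large. We shall find three sides whose determinant in an orthonormal basis satisfies
\begin{equation}\label{eqdet}
0<|\det(\delta_1,\delta_2,\delta_3)|\le16 .
\end{equation}
Then $K$ and three roots defining these sides span a sublattice of finite index in $L$. Its discriminant is at most $2^3\cdot16^2\,d(K)=2^{11}d(K)$, contrary to the assumption.

The polygon $P$ has a side because $G\neq\Gamma$. The group $G$ is trivial, parabolic cyclic or hyperbolic cyclic. Accordingly it fixes a non-zero vector $v$ with $v^2=1$, $0$ or $-1$. By (a) the maximum $h:=\max_\delta|v\cdot\delta|$ over the sides exists. If $v^2=0$ then $h>0$, because a half-plane whose boundary ends at the parabolic fixed point contains no $G$-orbit.

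{\it Case 1: $v^2\ge0$ or $h^2\ge2$.} Choose a side $\delta_2$ with $|v\cdot\delta_2|=h$. It is not the axis of $G$, as otherwise $v^2=-1$ and $h=1$. Let $\delta_1,\delta_3$ be the sides at its two ends. The projection of $v$ to $\delta_2^\perp$ has square $v^2+h^2$, which is positive and at least $h^2/2$. Write this projection as $ce$ with $e^2=1$ and $c>0$, and complete $\delta_2,e$ to an orthonormal basis $\delta_2,e,e'$. For $i=1,3$ write
$$\delta_i=a_i\delta_2+\alpha_ie+\beta_ie' .$$
Adjacent sides meet, possibly at infinity, so $|a_i|\le1$. From $|v\cdot\delta_i|\le h$ we get $c|\alpha_i|\le(1+|a_i|)h$. Hence
$$\alpha_i^2\le2(1+|a_i|)^2\le8,\qquad \beta_i^2=\alpha_i^2+1-a_i^2\le 3+4|a_i|+a_i^2\le8 .$$
So $|\alpha_1\beta_3-\alpha_3\beta_1|\le16$. This determinant is not zero because the two ends of the side $\delta_2$ are distinct.

{\it Case 2: $v^2=-1$ and $h^2<2$.} We claim that for every $x\in P$ there is a side with $x\cdot\delta\le h$. After changing the sign of $v$ if necessary, we can write $v=\lambda x-\mu u$ with $u\cdot x=0$, $u^2=-1$, $\lambda\ge0$ and $\mu\ge1$. The $G$-invariant function $z\mapsto v\cdot z$ tends to infinity along the ray from $x$ in the direction $u$. By (b) this ray leaves $P$ or ends at an ideal vertex. In both cases $(x+u)\cdot\delta\le0$ for some side $\delta$. Then
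$$h\ge v\cdot\delta\ge(\lambda+\mu)\,x\cdot\delta\ge x\cdot\delta,$$
as claimed.

Since $P/G$ has finite area, $P$ is not a half-plane, so it has a vertex by (a). Let $\delta_1,\delta_2$ be the sides there. Move $x$ from the vertex along the bisector, so that $\sigma:=x\cdot\delta_1=x\cdot\delta_2$ increases from $0$ to $\infty$. For small $\sigma>0$ all other sides satisfy $x\cdot\delta>\sigma$. By the claim there is a first value $\sigma\le h<\sqrt2$ at which $x\cdot\delta_3=\sigma$ for a third side. Then $\delta_i=\sigma x+\sqrt{1+\sigma^2}\,u_i$ with distinct unit tangent vectors $u_1,u_2,u_3$ at $x$. The triangle $u_1u_2u_3$ is inscribed in the unit circle, so its area is positive and at most $3\sqrt3/4$. Thus
$$0<|\det(\delta_1,\delta_2,\delta_3)|\le\sigma(1+\sigma^2)\cdot\tfrac{3\sqrt3}{2}<16 .$$
This proves \eqref{eqdet} in both cases.
\end{proof}

Now let $L=N$. Suppose that smooth rational curves $R_i$ span a negative definite lattice with primitive closure $K$. Then $\Nef(S)\cap\sH_K$ is a $K$-chamber. Indeed, the projection of an ample class $H$ to $K^\perp_\R$ has the form $H+\sum a_iR_i$ with $a_i\ge0$, so it is positive on all other curves.

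\begin{proposition}\label{propI}
Let $K\subset N$ be a primitive negative definite sublattice containing the smooth rational curve $C$. Let $P\subset\Nef(S)$ be a $K$-chamber such that $\Gamma_P$ is large. Assume one of the following:
\begin{enumerate}
\item[(I)] $K$ contains a root $r$ with $r\cdot C=1$;
\item[(II)] $K=\Z C\oplus J$ with $J\simeq E_8(2)$.
\end{enumerate}
Then $\Gamma_P\cap\Ine(C)$ is large.
\end{proposition}

\begin{proof}
Extend $\Gamma_P$ by the identity on $T$. It preserves the ample cone, so $\Gamma_P\subset\Dec(C)$. Let $x$ be an interior point of $P$. The roots of $N$ orthogonal to $x$ are the roots of $K$.

In case (I), $r$ is an integral combination of smooth rational curves lying in $K$. One of them, say $R$, has odd intersection number with $C$, and $R\cdot C=1$ because $K$ is negative definite. Then $\Gamma_P$ fixes the point $R\cap C$.

In case (II), let $\iota$ act as $-1$ on $J$ and as $+1$ on $J^\perp$. Since $2J^*=J$, it preserves $\Lambda$. The only roots of $K$ are $\pm C$, so $x-\epsilon C$ is ample for small $\epsilon>0$. This class is fixed by $\iota$. Hence $\iota$ is a symplectic involution of $S$ (cf.\ \cite{GS07}). It preserves $C$ and commutes with $\Gamma_P$. Its fixed points are isolated, so exactly two of them lie on $C$, and $\Gamma_P$ preserves this pair.

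In both cases the image of $\Gamma_P$ in $\Aut(C)$ is metabelian. So $\Ine(C)$ contains the second derived subgroup of any $\Z*\Z\subset\Gamma_P$, and this is a non-abelian free group.
\end{proof}

We shall also need to move a given chamber into the nef cone without changing $C$.

\begin{lemma}\label{lemW}
Assume that no smooth rational curve $R$ satisfies $R\cdot C=1$. Then every $x$ in the positive cone of $M_\R$ is mapped into $\Nef(S)$ by an element of $W(M)$. Moreover no root $r\in N$ satisfies $r\cdot C=1$.
\end{lemma}

\begin{proof}
Choose $w\in W(M)$ such that $wx$ has minimal degree with respect to an ample class. Then $wx\cdot R\ge0$ for every smooth rational curve $R$ disjoint from $C$. Any other smooth rational curve $R\ne C$ has $R\cdot C\ge2$. Then $(R+C)^2\ge0$, so $wx\cdot R=wx\cdot(R+C)\ge0$. Thus $wx$ is nef.

If $r$ is a root with $r\cdot C=1$, take $x$ orthogonal to $C$ and $r$. Then $wr$ is an integral combination of smooth rational curves orthogonal to $wx$. Each of these equals $C$ or is disjoint from $C$, which contradicts $wr\cdot C=1$.
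\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmK}}

The next two lemmas provide the sublattices required in Proposition \ref{propI}.

\begin{lemma}\label{lemR}
If $\rho\ge13$ and $C\cdot N\not\subset2\Z$, then $N$ contains a root $r$ with $r\cdot C=1$.
\end{lemma}

\begin{proof}
We look for $y\in M_\Q$ with $y^2=-3/2$ and $y-C/2\in N$. By Theorem \ref{thmSA} it suffices to find $r$ in each $N_p$. Note that $N_p$ has a unimodular summand of rank at least $2\rho-22\ge4$.

For odd $p$ we have $N_p=\Z_pC\oplus M_p$. So $M_p$ has a unimodular summand of rank at least $3$ and represents $-3/2$.

For $p=2$ choose $z\in N_2$ with $z\cdot C=1$. The span of $C$ and $z$ is unimodular, so its orthogonal complement has a non-zero unimodular summand. This summand contains a vector of square $\equiv2 \pmod 4$. Adding it to $z$ if necessary, we may assume that $z^2\equiv2\pmod4$. For $s\in\Z_2$ put
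\begin{equation}\label{eqH}
r:=(1+2s)z+sC .
\end{equation}
Then $r\cdot C=1$, and the polynomial $r^2/2+1\in\Z_2[s]$ reduces to $s^2+s$ modulo $2$. By Hensel's lemma it has a zero $s\in2\Z_2$.
\end{proof}

\begin{lemma}\label{lemE}
Let $L$ be a lattice of positive index $1$ or $2$ with $\rk L\ge17$ and $\ell(L)\le4$. Then $L$ has a primitive sublattice isometric to $E_8(2)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thmN} we have $L=E_8\oplus L'$ with $\rk L'\ge9$. The quadratic form $x^2/2$ on $L'/2L'$ vanishes on a subspace of dimension $4$. Indeed, if it vanishes on $V$ with $\dim V\le3$, then $\dim V^\perp/V\ge3$, and $V$ can be enlarged by the Chevalley--Warning theorem. So there are $m_1,\dots,m_4\in L'$, independent modulo $2$, with $m_i^2\in4\Z$ and $m_i\cdot m_j\in2\Z$.

Let $e_i,f_i$ ($1\le i\le4$) be a standard basis of $E_8\otimes\Z_2\simeq U^4\otimes\Z_2$, and put
$$g_i:=2f_i+m_i-\frac{m_i^2}{4}\,e_i-\sum_{j>i}\frac{m_i\cdot m_j}{2}\,e_j .$$
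Then $g_i\cdot g_j=0$ and $e_i\cdot g_j=2\delta_{ij}$. The eight vectors $e_i,g_i$ are independent modulo $2$. So they span a primitive copy of $E_8(2)\otimes\Z_2$ in $L_2$.

Take a sublattice $J\simeq E_8(2)$ of index $16$ in $E_8\subset L$. By Witt's theorem, an isometry $\sigma$ of $L\otimes\Q_2$ maps $J_2$ onto the copy just found. Let $\tilde L\subset L_\Q$ be the lattice with $\tilde L_2=\sigma^{-1}L_2$ and $\tilde L_p=L_p$ for odd $p$. Then $J$ is primitive in $\tilde L$, and $\tilde L\simeq L$ by Theorem \ref{thmN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In case (3), take $K=\Z C+\Z R\simeq A_2$ and $P=\Nef(S)\cap\sH_K$. Then $k=\rho-2\ge3$ and $2^{k+8}d(K)<2^{\rho+8}$. So Propositions \ref{propF} and \ref{propI} apply. Case (2) reduces to case (3) by Lemmas \ref{lemR} and \ref{lemW}.

In case (1) we may therefore assume that $C\cdot N\subset2\Z$. Then $N=\Z C\oplus M$, with $\rk M\ge17$ and $\ell(M)\le4$. Lemma \ref{lemE} gives a primitive sublattice $J\simeq E_8(2)$ of $M$. Put $K=\Z C\oplus J$ and let $P$ be a $K$-chamber. By Lemma \ref{lemW}, after moving $J$ and $P$ by $W(M)$, an interior point of $P$ is nef. Then $P\subset\Nef(S)$. As $k=\rho-9$ and $d(K)=2^9$, Propositions \ref{propF} and \ref{propI} apply again.
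\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
We have $T\simeq T(A)(2)$, where $T(A)$ is the transcendental lattice of $A$. Hence the elements of order $2$ in $T^*/T$, and so those in $N^*/N$, have integral square. Since $(C/2)^2=-1/2$, every smooth rational curve $C$ has odd intersection number with some divisor. As $\rho\ge17$, Theorem \ref{thmA} (2) settles the case $d(S)>2^{\rho+8}$.

Let $A=E\times F$ with $E$ and $F$ not isogenous, so that $\rho=18$. The involution $\theta$ induced by $(-id_E,id_F)$ acts trivially on $N$, and its fixed locus consists of eight disjoint smooth rational curves (\cite{Og89}). Any other smooth rational curve $R$ is preserved by $\theta$, and so meets the fixed locus transversally at exactly two points. These points lie on different fixed curves. Otherwise a lift of $\theta$ to any line bundle would have the same eigenvalue at both points, and every line bundle would have even degree on $R$.

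The dual graph of a negative definite configuration of smooth rational curves has no cycle. So if such a configuration contains the eight fixed curves, it contains at most seven other curves.

Let $R:=C$ if $C$ is not a fixed curve. Otherwise let $R$ be one of the sixteen exceptional curves which meets $C$. The fixed curves and $R$ form a configuration $A_3+6A_1$. Let $K$ be the primitive closure of its span and $P=\Nef(S)\cap\sH_K$. Passing to facets repeatedly, we reach a $K'$-chamber $P'$ without facets. The lattice $K'$ is spanned over $\Q$ by smooth rational curves, so $\rk K'\le15=\rho-3$. Hence $\Gamma_{P'}=\Gamma_{K'}$ is large, and so is $\Gamma_P$. Now apply Proposition \ref{propI} (I).
\end{proof}

\begin{remark}\label{remX}
The singular K3 surface of discriminant $4$ has $N=A_1\oplus M$ with $M=U\oplus E_8^2\oplus A_1$. After applying $W(N)$, the first summand is generated by a smooth rational curve $C$. The group $\Dec(C)$ preserves a Weyl chamber of $M$, and this chamber has a finite symmetry group (see \cite[Section 3.1]{Ni97}). So $\Dec(C)$ is finite, and the assumption on $d(S)$ cannot be removed from Theorem \ref{thmA}.
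\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{sectB}

We first define $B$. Let $\sD\subset\P(T_\C)$ be the component of the period domain containing the period of $S$. Fix a primitive ample class $H$ on $S$. Let $\sD^0\subset\sD$ be the complement of the hyperplanes $r^\perp$, where $r$ runs over the roots of $\Lambda$ orthogonal to $H$. Let $\Theta$ be the torsion free group of isometries of $\Lambda$ which preserve $\sD$ and act trivially on $N$ and on $\Lambda/3\Lambda$. Then $B:=\sD^0/\Theta$ is a smooth irreducible quasi-projective variety. It carries a projective family of K3 surfaces $S_b$ with $N\subset\NS(S_b)$ and $H$ ample (see \cite[Chapter 6]{Hu16}). For Picard general $b$, the ample cones of $S_b$ and $S$ coincide.

By Theorem \ref{thmA} (1) we may assume from now on that $\rho\le17$.

Let $G$ be the group of isometries of $\Lambda$ which are trivial on $T$, fix $C$ and preserve the ample cone of $S$. It acts on $(S_b,C_b)$ for all Picard general $b$, hence on the geometric generic fiber. The curve and the automorphisms are determined by their cohomological data, which are invariant under $\Theta$. So they are defined over $\C(B)$. Thus any finitely generated subgroup of $G$ acts on the family of pairs $(S_b,C_b)$ over a dense Zariski open set $B'\subset B$. Let $\tau$ be the function ${\rm tr}^2/\det$ on ${\rm PGL}_2(\C)$. For $g$ in the subgroup,
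$$\tau_g(b):=\tau(g|_{C_b})$$
is a regular function on $B'$.

\begin{lemma}\label{lemT}
If $\tau_g$ is not constant, then the Picard general points $b$ for which $g|_{C_b}$ has finite order are Zariski dense in $B$.
\end{lemma}

\begin{proof}
If $\tau_g(b)=4\cos^2(\pi/n)$ with $n\ge2$, then $g|_{C_b}$ has order $n$. So it suffices to show that Picard general points are dense in all but finitely many fibers of $\tau_g$.

After removing finitely many fibers, $\tau_g$ factors through a topologically locally trivial fibration $B''\to Z$ over a curve, with smooth connected fibers. Let $Y$ be one of these fibers. Since $\pi_1(B'')\to\Theta$ is surjective, the image $\Theta_0$ of $\pi_1(Y)$ is normal in $\Theta$. It is the stabilizer of a connected component $\tilde Y\subset\sD$ of the preimage of $Y$.

Suppose that Picard general points are not dense in $Y$. By Baire's theorem $\tilde Y\subset u^\perp$ for some $u\in T\setminus\{0\}$. Then $\tilde Y$ is open in the smooth quadric cut out by $u^\perp$, so it spans $u^\perp$. Hence $\Theta_0$ preserves the line $\Q u$. Now $\Theta$ is a lattice in ${\rm O}(2,20-\rho)$ and $20-\rho\ge3$. By Borel's density theorem, every infinite normal subgroup of $\Theta$ acts irreducibly on $T_\Q$. So $\Theta_0$ is finite, hence trivial. Then the quasi-projective variety $Y\simeq\tilde Y$ of positive dimension lies in the bounded domain $\sD$, contrary to Liouville's theorem.
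\end{proof}

We call a marked K3 surface $S_0$ with period in $\sD$ a {\it limit} of the family if $C$ is the class of a smooth rational curve $C_0\subset S_0$, and some K\"ahler class of $S_0$ projects into the ample cone of $S$ in $N_\R$.

\begin{lemma}\label{lemL}
Let $S_0$ be a limit and let $g\in G$ be induced by an automorphism of $S_0$. If $\tau_g$ is constant, then its value is $\tau(g|_{C_0})$.
\end{lemma}

\begin{proof}
Restrict the Kuranishi family of $S_0$ to a small open subset of $\sD$. Since $g$ is trivial on $T$, it extends to a fiberwise automorphism. The curve $C_0$ deforms because its line bundle extends and has no higher cohomology. Nearby fibers have K\"ahler classes close to the given one, and these still project into the ample cone of $S$. So the nearby fibers with N\'eron--Severi lattice $N$ have the same ample cone as $S$. By the Torelli theorem they are among the $S_b$. The result follows by continuity.
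\end{proof}

We obtain limits from the following data.

\begin{setup}\label{setS}
$N'\subset\Lambda$ is a primitive hyperbolic sublattice containing $N$. The primitive negative definite sublattice $K\subset N'$ contains $C$ and satisfies $K^\perp\cap N'\subset N$, and the only roots of $N$ in $K$ are $\pm C$. Finally, $P$ is a $K$-chamber of $N'$ contained in $\Nef(S)$.
\end{setup}

Choose a basis of the root system of $K$ containing $C$. Together with $P$, it determines a Weyl chamber of $N'$. By the surjectivity of the period map, there is a marked K3 surface $S_0$ with period in $\sD$ and $\NS(S_0)=N'$, whose ample cone is this chamber. Each root of $N$ other than $\pm C$ has the same sign on the ample cones of $S$ and $S_0$, namely its sign on the interior of $P$. So $S_0$ is a limit. The group $\Gamma_P$ acts on $S_0$ and is trivial on $T$. It preserves $P$ and $C$, hence the positive roots of $N$. Thus $\Gamma_P\subset G$.

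\begin{proposition}\label{propS}
In Set-up \ref{setS}, assume that $\Gamma_P$ is large and that $K$ satisfies {\rm (I)} or {\rm (II)} of Proposition \ref{propI}. Then the conclusion of Theorem \ref{thmB} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{propI} applied to $S_0$, there is a subgroup $\Phi\simeq\Z*\Z$ of $\Gamma_P\cap\Ine(C_0)$ whose non-trivial elements have positive entropy. Every non-trivial normal subgroup of $\Phi$ is large. So it suffices to find a Zariski dense set of Picard general $b$ such that $\Phi\to\Aut(C_b)$ is not injective.

If $\tau_g$ is non-constant for some $g\in\Phi$, then Lemma \ref{lemT} provides such a set. Otherwise $\tau_g\equiv4$ for all $g\in\Phi$ by Lemma \ref{lemL}. Then for every $b\in B'$ the image of $\Phi$ in ${\rm PGL}_2(\C)$ consists of unipotent elements, so it is abelian.
\end{proof}

It remains to construct the data in Set-up \ref{setS}. For $\rho\ge5$ we adjoin to $N$ one root, chosen so that it creates no new wall. Every vector of $\Lambda_\Q$ has a component $y\in M_\Q$ and a component $t\in T_\Q$. Since $\Lambda$ is unimodular, it projects onto $M^*$ and onto $T^*$.

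\begin{lemma}\label{lemY}
If $5\le\rho\le17$ and $d(S)$ exceeds an absolute constant, then there is a root
$$r=-C/2+y+t\in\Lambda$$
such that $y$ is primitive in $M^*$, $t$ is primitive in $T^*$, and $1/16<-y^2<1/8$.
\end{lemma}

\begin{proof}
Both $M$ and $T$ are indefinite of rank at least $4$. Let $e=\prod_p e_p$ be the exponent of $T^*/T$, written as a product of prime powers. Then $e\ge d(S)^{1/11}$.

{\it Step 1. We choose vectors $r_p=-C/2+y_p+t_p\in\Lambda_p$.} For $p\nmid2d(S)$ put $y_p=t_p=0$.

Let $p$ be an odd prime dividing $d(S)$. Diagonalizing $T_p$, we find $t_p\in T_p^*$ such that $e_pt_p^2$ is a unit. Lift it to $r_p\in\Lambda_p$ with $r_p\cdot C=1$. Then $y_p^2+t_p^2\in\Z_p$, so $e_py_p^2$ is also a unit. Moreover $e_pt_p\in T_p$, and therefore $e_py_p\in M_p$. In particular $y_p$ and $t_p$ are primitive in the dual lattices.

Let $p=2$. Let $X$ be the set of $x\in\Lambda/2\Lambda$ such that $x\cdot C$ and $x^2/2$ are odd. Splitting off modulo $2$ a copy of $A_2$ which contains $C$, we see that $|X|=2(2^{19}\pm2^9)>2^{19}$. The annihilators of $M$ and of $T$ in $\Lambda/2\Lambda$ have at most $2^{18}$ elements each. Choose $x\in X$ outside both.

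Let $\Omega$ be the set of roots $r\in\Lambda_2$ with $r\cdot C=1$ which reduce to $x$. It is non-empty by the argument following \eqref{eqH}. The components $y,t$ of its elements are primitive in $M_2^*$ and $T_2^*$. The set $\Omega+C/2$ is compact and open in the quadric $v^2=-3/2$ of $C^\perp\subset\Lambda\otimes\Q_2$, so the cone over it has non-empty interior. Hence
$$Q\mapsto\max_{r\in\Omega}|Q(r+C/2)|_2$$
is a norm on the space of quadratic forms on $C^\perp$. It is equivalent to the maximum of $|Q|_2$ on $C^\perp\cap\Lambda_2$. The constants in this equivalence are absolute, since $X$ is finite and $C$ is unique up to ${\rm O}(\Lambda)$. Take for $Q$ the square of the $T$-component. The projection of $C^\perp\cap\Lambda_2$ contains $2T_2^*$. So there is $r_2\in\Omega$ with $|t_2^2|_2\ge ce_2$, where $c>0$ is absolute. Note that $y_2^2+t_2^2=-3/2$.

{\it Step 2. We choose the value of $y^2$.} Take $a_0\in\Q$ with $a_0\equiv y_p^2 \pmod{4\Z_p}$ for all $p$. By Step 1, the order $q$ of $a_0$ in $\Q/4\Z$ is at least $ce/2$, so it tends to infinity with $d(S)$. As $q\to\infty$, the points $n^2a_0$ with $n\in(\Z/q)^\times$ become equidistributed in $\R/4\Z$. This follows from Weyl's criterion and the Gauss sum estimate
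$$\sum_{n\in(\Z/m)^\times}\exp(2\pi iun^2/m)=O_\epsilon(m^{1/2+\epsilon})\qquad(\gcd(u,m)=1).$$
So, for large $d(S)$, there are an integer $n$ and a number $a\in n^2a_0+4\Z$ with $1/16<-a<1/8$. By the Chinese remainder theorem we may take $n$ prime to $2d(S)$.

{\it Step 3. We construct $r$.} We claim that, for every $p$, the coset $ny_p+M_p$ contains a primitive vector of $M_p^*$ of square $a$. For $p\nmid2d(S)$ this holds because $M_p$ is unimodular. For odd $p\mid d(S)$ use $(n+se_p)y_p$ with $s\in\Z_p$. For $p=2$ use $ny_2+2sm$ with $s\in\Z_2$, where $m\in M_2$ satisfies $m\cdot y_2=1$. The squares of these vectors are
$$n^2y_p^2+(e_py_p^2)(2ns+e_ps^2)\quad\text{and}\quad n^2y_2^2+4(ns+m^2s^2).$$
By Hensel's lemma they take every value in $n^2y_p^2+4\Z_p$, which proves the claim.

We have $-3/2-a\equiv n^2t_p^2\pmod{4\Z_p}$ for all $p$; for $p=2$ this uses $n^2\equiv1\pmod 8$. So the same argument gives a primitive vector of $T_p^*$ of square $-3/2-a$ in $nt_p+T_p$.

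By Theorem \ref{thmSA} there are $y\in M_\Q$ and $t\in T_\Q$ having these properties at all $p$. (Primitivity is automatic at almost all $p$, where the squares are units.) Since
$$-C/2+ny_p+nt_p=nr_p+\tfrac{n-1}{2}\,C\in\Lambda_p,$$
the vector $r=-C/2+y+t$ lies in $\Lambda$, and $r^2=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
{\it The case $5\le\rho\le17$.} By Theorem \ref{thmA} (3) we may assume that the hypothesis of Lemma \ref{lemW} holds. Take $r$ as in Lemma \ref{lemY} and put $\eta:=-y^2$. The lattice $N':=N+\Z r$ is primitive because $t$ is primitive in $T^*\simeq\Lambda/N$. It is hyperbolic because $t^2=\eta-3/2<0$. Let
$$K:=N'\cap(\Q C+\Q y+\Q t),\qquad M':=K^\perp\cap N'=M\cap y^\perp .$$
Then $K$ satisfies (I). Since $y$ is primitive in $M^*$, we have $d(M')=\eta\,d(M)\ge d(S)/32$.

We determine the walls in $\sH_K$. Let $r'=\nu+jr$, with $\nu\in N$ and $j\in\Z$, be a root whose projection $\kappa$ to $K_\R$ satisfies $\kappa^2\ge-2$. We have
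$$-\kappa^2=\frac{(\nu\cdot C+j)^2}{2}+\frac{(\nu\cdot y-j\eta)^2}{\eta}+j^2\Big(\frac32-\eta\Big),\qquad \nu\cdot y=\nu\cdot r+\frac{\nu\cdot C}{2}.$$
As $\eta<1/8$, the last term forces $|j|\le1$. Suppose that $\nu\cdot y\ne0$, so that $|\nu\cdot y|\ge1/2$. Then $-\kappa^2\ge1/(4\eta)>2$ if $j=0$, and $-\kappa^2\ge9/8+11/8>2$ if $|j|=1$. Hence $\nu\cdot y=0$, and $\nu\cdot C$ is even. If $|j|=1$, then $-\kappa^2\ge1/2+\eta+(3/2-\eta)=2$, so $r'$ defines no wall. If $j=0$, then either $\kappa=\pm C$ and again there is no wall, or $\kappa=0$ and $r'\in M'$.

Thus the only roots of $N$ in $K$ are $\pm C$, and the $K$-chambers of $N'$ are the Weyl chambers of $M'$. Let $P$ be one of them. The lattice $M'$ has rank $\rho-2\ge3$. Its isometries which are trivial on $M'^*/M'$ extend to $\Lambda$ by the identity on the orthogonal complement. So Proposition \ref{propF}, applied to $M'$ and its zero sublattice, shows that $\Gamma_P$ is large once $d(S)>2^{\rho+11}$. By Lemma \ref{lemW}, after moving $(N',K,P)$ by $W(M)$, we have $P\subset\Nef(S)$. Now Proposition \ref{propS} applies.

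{\it The case $\rho=4$.} By Lemma \ref{lemE}, $T$ has a primitive sublattice $J\simeq E_8(2)$. Let $N'$ be the primitive closure of $N\oplus J$. The group $N'/(N\oplus J)$ embeds in both $N^*/N$ and $J^*/J\simeq(\Z/2)^8$. So its order is at most $2^4$, and $d(N')\ge d(S)$.

The lattice $K:=\Z C\oplus J$ is primitive, because $(C+v)/2$ has non-integral square for every $v\in J$. It satisfies (II), and $K^\perp\cap N'=M$. Let $P$ be the $K$-chamber containing a general point of $\Nef(S)\cap C^\perp$. We are in Set-up \ref{setS}. By Proposition \ref{propF}, $\Gamma_P$ is large once $d(S)>2^{20}$. So Proposition \ref{propS} applies again.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

Let $A$ be an abelian surface of Picard number $\rho-1$. We take $A$ simple with real multiplication if $\rho=3$, and a product of isogenous elliptic curves if $\rho=4$ or $5$. In each case $d(\NS(A))$ can be arbitrarily large.

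Let $S_0=\Km(A)$, and let $C_0$ be the exceptional curve over the origin, with class $C$. The lattice $M:=\NS(A)(2)$ is primitive in $\Lambda=H^2(S_0,\Z)$. All its squares are divisible by $4$, so $N:=\Z C\oplus M$ is primitive too. Let $(S,C)$ be a small deformation of $(S_0,C_0)$ with $\NS(S)=N$. Then $S_0$ is a limit of the family attached to $S$.

Consider the group automorphisms of $A$ which act trivially on $T(A)$ and on the $2$-torsion points. They induce a subgroup $G_0\subset G$. It has finite index in ${\rm O}(M)$. Indeed, the image of ${\rm SL}_4(\Z)$ has finite index in ${\rm O}(H^2(A,\Z))$, and an element of ${\rm SL}_4(\Z)$ which fixes the holomorphic $2$-form is holomorphic.

Let $g\in G_0$ have positive entropy. It comes from a linear map of the tangent space $T_0A$ with eigenvalues $\alpha^{\pm1}$, where $|\alpha|>1$. As $C_0=\P(T_0A)$, we get
\begin{equation}\label{eqK}
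\tau(g|_{C_0})=(\alpha+\alpha^{-1})^2\ne4 .
\end{equation}
By Lemma \ref{lemL}, $\tau_g$ is not identically $4$. So, for very general $b$, no element of $G_0$ of positive entropy lies in $\Ine(C_b)$. Every element of $\Dec(C_b)$ acts with finite order on $T$, hence has a non-trivial power in $G_0$. This proves (1).

For $\rho=4$ and $5$, assertion (2) follows from Theorem \ref{thmB}. Let $\rho=3$. Then $M$ is anisotropic of rank $2$, so $G_0$ contains an element $g$ of positive entropy. The primitive embedding of the rank $3$ lattice $N$ in $\Lambda$ is unique up to isometry (\cite[Theorem 1.14.4]{Ni80}). So we may assume that $M\subset U^3$ and that $C$ lies in a summand $K=E_8$ of $\Lambda$. Put $N':=M\oplus K$. Since the squares in $M$ are divisible by $4$, there is no wall in $\sH_K$ and $W(M)$ is trivial. By Lemma \ref{lemW}, $P:=\sH_K$ lies in $\Nef(S)$. So we are in Set-up \ref{setS}, and $g\in\Gamma_P$.

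Choose a basis of the root system $E_8$ in which $C$ is the trivalent vertex. On the corresponding limit surface, $g$ fixes three points of the curve of class $C$, so it fixes this curve pointwise. By \eqref{eqK} and Lemma \ref{lemL}, $\tau_g$ is not constant. Now (2) follows from Lemma \ref{lemT}.

Finally, an element of $\Dec(C)$ of positive entropy has three distinct eigenvalues $\lambda,\lambda^{-1},1$ on $N$, so $\rho\ge3$ in Question \ref{ques}. We have just seen that $\rho=3$ occurs. For $4\le\rho\le19$, apply Theorem \ref{thmB} to $N=U\oplus L\oplus\langle-2n\rangle$, where $L\subset E_8^2$ is primitive of rank $\rho-3$ and $n$ is large. The value $\rho=20$ occurs by \cite{Og17}. This completes the proof of Theorem \ref{thmC}.

\end{document}
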